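\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\age}{age}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On the Hurwitz bound over a fixed finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over every finite field $\fq$ of characteristic different from $2$, $3$ and $7$ there are curves of arbitrarily large genus $g$ with a tamely acting group of $84(g-1)$ automorphisms, all defined over $\fq$. Ma and Xing introduced a constant $B_q$ measuring the growth of the prime-to-$q$ automorphism groups of curves over $\fq$, and showed that $2/3\leq B_q\leq 84$. We prove that $B_q=84$ whenever the characteristic lies outside a set of primes of density zero, and that $B_q=48$ in characteristic $7$.
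\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. By a curve over $\fq$ we mean a smooth, projective, geometrically irreducible curve $\cX$, and $\aut_{\fq}(\cX)$ denotes the group of its automorphisms defined over $\fq$. Suppose that $\cX$ has genus $g\geq2$. A group $G$ of automorphisms \emph{acts tamely} if the stabilizer of every geometric point has order prime to $p$. In this case the Hurwitz bound $|G|\leq84(g-1)$ holds. Equality means that $\cX/G$ has genus zero and $\cX\to\cX/G$ has three branch points, with indices $2$, $3$ and $7$; see \cite[Chapter 11]{HKT}. Groups that do not act tamely can be much larger \cite{Henn,Sti}.

Over $\C$ the Hurwitz bound is attained in infinitely many genera \cite{Mac61,Mac69}. Such curves can be reduced modulo a good prime, but this gives no control on the finite field over which their automorphisms are defined. The study of automorphism groups with $q$ fixed and $g\to\infty$ was proposed by Ma and Xing \cite{MX}. For groups of order prime to $p$ they defined
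$$
B_q=\limsup_{g(\cX)\to\infty}\ \frac{\max\{|G| \,:\, G\leq\aut_{\fq}(\cX),\ p\nmid|G|\}}{g(\cX)},
$$
where $\cX$ runs over the curves over $\fq$. The Hurwitz bound gives $B_q\leq84$, and they obtained $B_q\geq2/3$ from explicit towers. Their analogous constant for abelian groups was determined in \cite{Ab}. As far as we know, $B_q$ has not been determined for any $q$.

The main obstacle is that an inertia generator at a rational branch point must be conjugate to its $q$-th power. For Macbeath's Hurwitz groups $\PSL(2,\ell)$, $\ell\neq7$, this forces $q\equiv\pm1\pmod 7$. We overcome it with linear groups whose dimension depends on $q$. Assume that $p\notin\{2,3,7\}$, and call an integer $n$ \emph{admissible for $q$} in the following cases:
\begin{itemize}
\item[(I)] $n=2$ and $q\equiv\pm1\pmod7$;
\item[(II)] $n=6$ and $q\equiv1\pmod9$;
\item[(III)] $n=20$ and $q\equiv1\pmod4$;
\item[(IV)] $n=6r$, where $r\notin\{2,3,7\}$ is a prime, and $q\equiv1\pmod r$.
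\end{itemize}
An admissible integer always exists, since otherwise $q-1$ would divide $6$. We prove the following theorems.

\begin{theorem}\label{ThHurwitz}
Let $p\notin\{2,3,7\}$ and let $n$ be admissible for $q$. For infinitely many primes $\ell$ there is a curve $\cX_\ell$ over $\fq$ with a tamely acting group $G\leq\aut_{\fq}(\cX_\ell)$ such that $G\cong\PSL(n,\ell)$ and $|G|=84(g(\cX_\ell)-1)$.
\end{theorem}

For $p\in\{2,3,7\}$ no tame action attains the Hurwitz bound. Hence Theorem \ref{ThHurwitz} determines all the finite fields over which the bound is sharp for tame actions.

\begin{theorem}\label{ThB}
Let $p\notin\{2,3,7\}$. If $p>n^2+1$ for some $n$ admissible for $q$, then $B_q=84$. In particular, there is a set of primes of density one such that $B_q=84$ for every power $q$ of every prime in the set.
\end{theorem}

A more elementary argument gives the following complement.

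\begin{theorem}\label{ThOther}
If $p=7$, then $B_q=48$. For every $p\geq5$ we have $B_q\geq24$, and $B_q\geq 48$ if moreover $q\equiv\pm1\pmod 8$.
\end{theorem}

We do not determine $B_q$ for all $q$: the cases left open are described in Remark \ref{Open}.

The proofs of Theorems \ref{ThHurwitz} and \ref{ThB} rest on rigid triples of matrices in the sense of Katz \cite{Katz}. Their use for realizing Galois groups is due to Strambach and V\"olklein \cite{SV}. Rigid $(2,3,7)$-triples of small dimension, among them those of our cases (I) and (II), appear in \cite{Mac69,TV}, and strong approximation was applied to triangle groups in \cite{LLM}. The triples for cases (III) and (IV) are constructed here by twisting with a root of unity of order dividing $q-1$. Such a root is fixed by Frobenius, while it rules out invariant subspaces. A theorem of Lafforgue \cite{Laf} then allows us to avoid any extension of the constant field.

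The plan of the paper is the following. Sections \ref{Sec:PrelimTriples} and \ref{Sec:PrelimPi} collect the results that we need on triples of matrices and on fundamental groups. Section \ref{Sec:Triples} constructs the triples, and Section \ref{Sec:Closure} computes the Zariski closure of the groups they generate. Theorems \ref{ThHurwitz} and \ref{ThB} are proved in Section \ref{Sec:Covers}. Section \ref{Sec:Other} contains the proof of Theorem \ref{ThOther} and some examples.

\section{Preliminary results on triples of matrices}\label{Sec:PrelimTriples}

In this section matrices have entries in an algebraically closed field of characteristic zero. A tuple of matrices is \emph{irreducible} if it has no proper nonzero invariant subspace. We write $M\sim M'$ for conjugate matrices, $e(t)=\exp(2\pi it)$, and $\omega=e(1/3)$.

Let $d(M)$ be the dimension of the centralizer of $M\in\GL_k$. For diagonalizable $M$, this is the sum of the squares of the multiplicities of the eigenvalues. If these eigenvalues lie in a given set of $m$ numbers, and $k\equiv s\pmod m$ with $0\leq s<m$, then
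\begin{equation}\label{Balanced}
d(M)\geq\frac{k^2+s(m-s)}{m},
\end{equation}
with equality if and only if the $m$ multiplicities differ by at most $1$.

\begin{theorem}{\rm(\cite{Scott}, \cite[Section 1.1]{Katz})}\label{Rigid}
Let $(a,b,c)$ be an irreducible triple in $\GL_k$ with $abc=1$. Then
\begin{equation}\label{Scott}
d(a)+d(b)+d(c)\leq k^2+2.
\end{equation}
If equality holds, every triple $(a',b',c')$ with $a'b'c'=1$, $a'\sim a$, $b'\sim b$, $c'\sim c$ is simultaneously conjugate to $(a,b,c)$.
\end{theorem}

An irreducible triple with product $1$ and equality in \eqref{Scott} is called \emph{rigid}. By rescaling, \eqref{Scott} also holds when $abc$ is only assumed to be scalar.

\begin{theorem}{\rm(\cite[Theorem 1.3]{CB})}\label{Existence}
Consider three semisimple conjugacy classes of $\SL_n(\C)$ having at most $2$, $3$ and $7$ distinct eigenvalues, respectively, and whose values of $d$ add up to $n^2+2$. Then there are matrices $A,B,C$ in these classes with $ABC=1$.
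\end{theorem}

This is a special case of Crawley-Boevey's criterion. He attaches to the classes a non-negative vector in the root lattice of a star-shaped diagram, and proves that a solution exists in the closures of the classes if this vector is a root and the product of the determinants is $1$. Here the classes are closed, the diagram is contained in $E_{10}$, and the vector has square length $d(A)+d(B)+d(C)-n^2=2$. Every such vector is a root by \cite[Proposition 5.10]{Kac}.

If $M\in\GL_n(\C)$ has finite order and eigenvalues $e(t_1),\dots,e(t_n)$ with $0\leq t_j<1$, let $\age(M)=t_1+\dots+t_n$.

\begin{lemma}\label{Age}
Let $(M_1,\dots,M_s)$ be an irreducible tuple in $\GL_n(\C)$, $n\geq2$, with product $1$. If it generates a finite group, then $\sum_j\age(M_j)\geq n$.
\end{lemma}

\begin{proof}
The tuple defines a Galois cover of the Riemann sphere. By the Chevalley--Weil formula \cite{CW}, the number $\sum_j\age(M_j)-n$ is the multiplicity of $\C^n$, or of its dual according to the convention, in the space of holomorphic differentials of the cover.
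\end{proof}

\begin{lemma}\label{Small}
Let $(a,b,c)$ be an irreducible triple in $\GL_k(\C)$ such that $a^2$, $b^3$, $c^7$ and $abc$ are scalar.
\begin{enumerate}[i)]
\item If $k\in\{2,4\}$, then $a\sim-a$.
\item If $k=3$, then $b\sim\omega b$.
\item If $c$ has exactly $1,2,3,4,5$ distinct eigenvalues, then $k\leq1,2,3,4,7$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
If i) or ii) fails, the left-hand side of \eqref{Scott} is at least $4+2+2$ for $k=2$, at least $10+6+4$ for $k=4$, and at least $5+5+3$ for $k=3$. Each of these exceeds $k^2+2$. If $c$ has $s$ distinct eigenvalues, then \eqref{Balanced} and \eqref{Scott} give $k^2(1/s-1/6)\leq2$, which implies iii).
\end{proof}

We also use the following form of strong approximation.

\begin{theorem}{\rm(\cite{MVW}, \cite[Section 5]{Nori})}\label{Approx}
Let $K$ be a number field and let $\Gamma\leq\SL_n(K)$ be finitely generated and Zariski dense in $\SL_n$. For all but finitely many primes $\ell$ that split completely in $K$, and every embedding $K\to\Q_\ell$, the group $\Gamma$ lies in $\SL_n(\Z_\ell)$ and maps onto $\SL_n(\F_\ell)$.
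\end{theorem}

\section{Preliminary results on the tame fundamental group}\label{Sec:PrelimPi}

Let $U=\mathbb P^1\setminus\{0,1,\infty\}$ over $\fq$, with $q\geq3$. Let $\Pi$ be the tame fundamental group of $U$, and let $\bar\Pi$ be that of $U$ over $\bar\F_q$. The following facts are standard; see \cite[Expos\'e XIII]{SGA1}.
\begin{itemize}
\item By specialization from characteristic zero, $\bar\Pi$ is topologically generated by inertia generators $\gamma_0,\gamma_1,\gamma_\infty$ with $\gamma_0\gamma_1\gamma_\infty=1$. Every triple with product $1$ in a finite group of order prime to $p$ is the image of $(\gamma_0,\gamma_1,\gamma_\infty)$ under a continuous homomorphism.
\item If $F$ is an arithmetic Frobenius element at a rational point of $U$, then $\Pi=\bar\Pi\rtimes F^{\hat\Z}$, and $F\gamma_jF^{-1}$ is conjugate in $\bar\Pi$ to $\gamma_j^q$.
\item A continuous homomorphism from $\Pi$ to a finite group $G$ which is surjective on $\bar\Pi$ defines a curve $\cX$ over $\fq$ with a tame action of $G\leq\aut_{\fq}(\cX)$. The quotient is $\mathbb P^1$, and the ramification indices are the orders of the images of the $\gamma_j$.
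\end{itemize}

Let $\bar\Q\subset\C$ be the field of algebraic numbers. All representations below are continuous.

\begin{theorem}{\rm(\cite[Theorem 8.4.1]{Katz})}\label{KatzThm}
Let $(A,B,C)$ be a rigid triple in $\GL_n(\bar\Q)$ whose entries have finite orders prime to $p$. Let $\ell\ne p$, and let $\iota:\bar\Q\to\bar\Q_\ell$ be an embedding under which $A,B,C$ are integral. Then $(\gamma_0,\gamma_1,\gamma_\infty)\mapsto(\iota A,\iota B,\iota C)$ defines a representation of $\bar\Pi$.
\end{theorem}

More precisely, Katz extends the local system to one on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Z[e(1/N),1/N\ell]$, where $N$ is the least common multiple of the three orders. The representation therefore factors through the specialization map.

\begin{theorem}{\rm(\cite[Corollaire VII.5 and Th\'eor\`eme VII.6]{Laf})}\label{Companions}
Let $\ell_0\neq p$, fix $\iota_0:\bar\Q\to\bar\Q_{\ell_0}$, and let $\rho:\Pi\to\SL_n(\bar\Q_{\ell_0})$ be irreducible, with each $\rho(\gamma_j)$ of finite order.
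\begin{enumerate}[i)]
\item The characteristic polynomial of Frobenius at each closed point $x\in U$ has the form $\iota_0(P_x)$, and the coefficients of all the $P_x$ lie in one number field.
\item For every $\ell\ne p$ and $\iota:\bar\Q\to\bar\Q_\ell$ there is a representation $\rho_\iota:\Pi\to\SL_n(\bar\Q_\ell)$ with Frobenius polynomials $\iota(P_x)$. The matrix $\rho_\iota(\gamma_j)$ has finite order, and its eigenvalues are the images under $\iota\iota_0^{-1}$ of those of $\rho(\gamma_j)$, with the same multiplicities.
\end{enumerate}
\end{theorem}

\section{Four types of rigid triples}\label{Sec:Triples}

Table \ref{Classes} defines three semisimple classes in each of the cases (I)--(IV). There, $\xi^{[m]}$ denotes the eigenvalue $\xi$ with multiplicity $m$, and $\Phi^{[m]}$ denotes the six primitive seventh roots of unity, each with multiplicity $m$. In case (IV) we put $j=(r+3)/2$, and $\alpha$ is the unique $2r$-th root of unity with $\alpha^3=e(-j/(2r))$. Since $r\nmid j$,
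\begin{equation}\label{Alpha}
\alpha^2\ \textrm{has order}\ r,\qquad \alpha^{3r}=(-1)^j.
\end{equation}

\begin{table}[htbp]
\caption{Eigenvalues of $A$, $B$, $C$}\label{Classes}
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
 & $n$ & $A$ & $B$ & $C$\\
\hline\hline
(I) & $2$ & $i,\,-i$ & $\omega,\,\bar\omega$ & $e(\frac37),\,e(\frac47)$\\
(II) & $6$ & $i^{[3]},\,(-i)^{[3]}$ & $e(\frac19)^{[3]},\,e(\frac49)^{[2]},\,e(\frac79)$ & $\Phi^{[1]}$\\
(III) & $20$ & $i^{[8]},\,(-i)^{[12]}$ & $1^{[8]},\,\omega^{[6]},\,\bar\omega^{[6]}$ & $1^{[2]},\,\Phi^{[3]}$\\
(IV) & $6r$ & $\alpha^{[3r+1]},\,(-\alpha)^{[3r-1]}$ & $1^{[2r]},\,\omega^{[2r]},\,\bar\omega^{[2r]}$ & $\Phi^{[r]}$
\end{tabular}
\end{center}
\end{table}

All the determinants are $1$. The sum $d(A)+d(B)+d(C)$ equals
$$
2+2+2,\qquad 18+14+6,\qquad 208+136+58,\qquad (18r^2+2)+12r^2+6r^2,
$$
respectively, which is $n^2+2$ in each case. By Theorem \ref{Existence} we can choose $A,B,C\in\SL_n(\C)$ in these classes with $ABC=1$. Let $\Gamma=\langle A,B,C\rangle$ and $V=\C^n$. We record three properties, which are read off from the table.
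\begin{itemize}
\item The matrices $A^2$, $B^3$, $C^7$ are scalar, while $A$, $B$, $C$ are not.
\item The orders of $A$, $B$, $C$ are pairwise coprime. Hence $\Gamma$ is perfect.
\item If $n$ is admissible for $q$, then these orders are prime to $p$, and
\begin{equation}\label{Stable}
A^q\sim A,\qquad B^q\sim B,\qquad C^q\sim C.
\end{equation}
\end{itemize}

\begin{proposition}\label{Irreducible}
The triple $(A,B,C)$ is irreducible, and hence rigid.
\end{proposition}

\begin{proof}
Let $W$ be a composition factor of $V$, of dimension $k$, and let $A_W,B_W,C_W$ be the induced operators. They satisfy \eqref{Scott}, and they have determinant $1$ because $\Gamma$ is perfect. In cases (I), (II) and (III), the condition $\det A_W=1$ forces $k$ to be even. This settles case (I).

{\bf Case (II).} We have $(\det B_W)^3=e(k/3)$, so $3\mid k$. Hence $k=6$.

{\bf Case (III).} Let $t$ be the multiplicity of $-i$ in $A_W$ minus that of $i$. Then $\det A_W=(-i)^t$, so $4\mid t$. The values of $t$ over all composition factors add up to $4$, so we can choose $W$ with $t\geq4$. Then $d(A_W)\geq k^2/2+8$, and \eqref{Balanced} and \eqref{Scott} give $k^2\geq252$. Thus $k\in\{16,18,20\}$.

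If $k=16$, the left-hand side of \eqref{Scott} is at least $136+86+38>16^2+2$. If $k=18$, there is one further composition factor, of dimension $2$. On it $B$ is not scalar and has determinant $1$, so it has eigenvalues $\omega,\bar\omega$. Hence $B_W$ has multiplicities $8,5,5$, and the left-hand side of \eqref{Scott} is at least $170+114+48>18^2+2$. Therefore $k=20$.

{\bf Case (IV).} We have $\det A_W=\pm\alpha^k$, so $r\mid k$ by \eqref{Alpha}. If $V$ is reducible, then either some factor has dimension $r$ or $2r$, or there are two factors of dimension $3r$.

Let $k\in\{r,2r,3r\}$, and apply \eqref{Balanced} to $A_W,B_W,C_W$ with $m=2,3,6$. The three terms $s(m-s)/m$ are
$$
\tfrac12,\ \tfrac23,\ \tfrac56\ \ \textrm{if}\ k=r;\qquad
0,\ \tfrac23,\ \tfrac43\ \ \textrm{if}\ k=2r;\qquad
\tfrac12,\ 0,\ \tfrac32\ \ \textrm{if}\ k=3r.
$$
They always add up to $2$, while $\frac12+\frac13+\frac16=1$. By \eqref{Scott}, equality holds in \eqref{Balanced} for all three operators.

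If $k=r$, the spectrum of $C_W$ is then obtained from some $\Phi^{[v]}$ by adding or removing one eigenvalue, so $\det C_W\neq1$. If $k=2r$, then $\det A_W=\alpha^{2r}(-1)^r=-1$. Finally, suppose that there are two factors of dimension $3r$. The multiplicity of $-\alpha$ is $(3r\pm1)/2$ on each and $3r-1$ in total, so it is $(3r-1)/2$ on both. By \eqref{Alpha},
$$
\det A_W=(-1)^{j+(3r-1)/2}=(-1)^{2r+1}=-1.
$$
In every case we have a contradiction.
\end{proof}

Let $N$ be the product of the orders of $A,B,C$, and let $K=\Q(e(1/N))$.

\begin{lemma}\label{Field}
The group $\Gamma$ is conjugate to a subgroup of $\SL_n(K)$.
\end{lemma}

\begin{proof}
Every automorphism of $\C$ over $K$ preserves the three classes. By Theorem \ref{Rigid} it maps the triple to a conjugate one, so all traces of $\Gamma$ lie in $K$. Hence the $K$-span of $\Gamma$ is a central simple $K$-algebra of degree $n$. It contains the projections onto the eigenspaces of $A,B,C$, so its index divides all the multiplicities. The square of the index then divides $d(A)+d(B)+d(C)-n^2=2$, and the algebra is split.
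\end{proof}

\section{The Zariski closure of $\Gamma$}\label{Sec:Closure}

We keep the notation of Section \ref{Sec:Triples}.

\begin{lemma}\label{Infinite}
The group $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
For roots of unity $x,y,z$, the tuple $(x^{-1}A,\,y^{-1}B,\,z^{-1}C,\,xyzI)$ is irreducible and has product $1$. If $\Gamma$ is finite, this tuple generates a finite group. We choose $x,y,z$ as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
 & $x,\ y,\ z$ & $xyz$ & sum of the four ages\\
\hline\hline
(I) & $i,\ \omega,\ e(\frac37)$ & $e(\frac1{84})$ & $\frac12+\frac13+\frac17+\frac1{42}=1$\\
(II) & $-i,\ e(\frac19),\ e(\frac17)$ & $e(\frac1{252})$ & $\frac32+\frac43+\frac{15}7+\frac1{42}=5$\\
(III) & $-i,\ 1,\ e(\frac27)$ & $e(\frac1{28})$ & $4+6+\frac{58}7+\frac57=19$\\
(IV) & $\alpha,\ \alpha^{-1}e(-\frac j{6r}),\ e(\frac17)$ & $e(\frac17-\frac j{6r})$ & $\frac{3r-1}2+2r+\frac{15r}7+(\frac{6r}7-j)=6r-2$
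\end{tabular}
\end{center}
In case (IV) we used that $y^3=1$, so that $y^{-1}B\sim B$, and that $j<6r/7$ for $r\geq5$. The sum is always smaller than $n$, and the claim follows from Lemma \ref{Age}.
\end{proof}

\begin{lemma}\label{Primitive}
There is no decomposition $V=V_1\oplus\dots\oplus V_h$ into $h>1$ nonzero subspaces permuted by $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise $A,B,C$ induce permutations of orders dividing $2,3,7$, which have product $1$ and generate a transitive group. The third permutation is not trivial, since otherwise all three would be. Hence it contains a $7$-cycle, and $C$ has seven distinct eigenvalues. So we are in case (III), with $h\in\{10,20\}$. The Riemann--Hurwitz formula gives
$$
2h-2\leq\lfloor h/2\rfloor+2\lfloor h/3\rfloor+6\lfloor h/7\rfloor,
$$
which is false for both values of $h$.
\end{proof}

\begin{lemma}\label{Tensor}
There is no decomposition $V=V_1\otimes V_2$ with $\dim V_1,\dim V_2>1$ and $\Gamma\leq\GL(V_1)\otimes\GL(V_2)$.
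\end{lemma}

\begin{proof}
Suppose that there is one, and write $A=a_1\otimes a_2$, $B=b_1\otimes b_2$, $C=c_1\otimes c_2$. Lemma \ref{Small} applies to both triples $(a_m,b_m,c_m)$. Case (I) is clear. In case (II) one factor has dimension $3$, so $\tr B=0$. In case (III) one factor has dimension $2$ or $4$, so $\tr A=0$. Both conclusions contradict Table \ref{Classes}.

In case (IV), let $s_m$ be the number of distinct eigenvalues of $c_m$. These eigenvalues lie in a coset of the group of seventh roots of unity. Since $C$ has only six eigenvalues, the Cauchy--Davenport theorem gives $s_1+s_2\leq7$. By Lemma \ref{Small} iii) we have $s_1,s_2\geq2$, and then $n\leq\max\{2\cdot7,\,3\cdot4\}$. This contradicts $n\geq30$.
\end{proof}

\begin{proposition}\label{Dense}
The group $\Gamma$ is Zariski dense in $\SL_n$.
\end{proposition}

\begin{proof}
Let $\bG$ be the Zariski closure of $\Gamma$ and $\bG^0$ its identity component. By Clifford's theorem and Lemmas \ref{Primitive} and \ref{Tensor}, $\bG^0$ acts on $V$ either by scalars or irreducibly. The first possibility is excluded by Lemma \ref{Infinite}. So $\bG^0$ is semisimple, and $V$ is a tensor product of non-trivial irreducible representations of its simple factors.

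There are at most three factors, as $n$ is a product of at most three primes. The perfect group $\Gamma$ therefore normalizes each of them, and Lemma \ref{Tensor} shows that there is only one. The normalizer of $\bG^0$ in $\GL_n$ is then solvable modulo $\bG^0$. Using again that $\Gamma$ is perfect, we get $\bG=\bG^0$. In case (I) this gives $\bG=\SL_2$.

In the other cases $\tr A$ or $\tr B$ is not real, so $V$ is not self-dual. Suppose that $\bG\neq\SL_n$. We use the list of irreducible representations of small dimension of the simple groups; see for instance \cite{Lub}. Whenever $\bG$ is an image of $\SL_m$, we lift $A,B,C$ to $a,b,c\in\SL_m$. These generate a Zariski dense subgroup, so they satisfy the hypotheses of Lemma \ref{Small}.

{\bf Case (II).} Up to duality, $V$ is the symmetric square of the natural representation of $\SL_3$. Since $b\sim\omega b$, we get $B\sim\omega^2B$, which is false.

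{\bf Case (III).} The group $\bG$ is an image of $\SL_4$ and, up to duality, $V$ corresponds to the partition $(3)$ or $(2,1)$. Hence $-I\in\SL_4$ acts as $-1$. Since $a\sim-a$, we get $A\sim-A$, which is false.

{\bf Case (IV).} The center of $\bG$ contains $A^2$, of prime order $r\geq5$. Hence $\bG$ is an image of $\SL_m$ with $r\mid m$. As $V$ is neither the natural representation nor its dual, $m(m-1)/2\leq6r$. So $m=r\in\{5,11,13\}$. The group $\SL_5$ has no irreducible representation of dimension $30$. Thus, up to duality, $V$ is ${\rm Sym}^2\C^{11}$ or $\Lambda^2\C^{13}$. By Lemma \ref{Small} iii), $c$ has at least six distinct eigenvalues. Their products in pairs take seven different values, whereas $C$ has only six eigenvalues. This is a contradiction.
\end{proof}

\section{Hurwitz curves over $\fq$}\label{Sec:Covers}

Let $p\notin\{2,3,7\}$, let $n$ be admissible for $q$, and let $(A,B,C)$ be the corresponding triple. By Lemma \ref{Field} we assume that $\Gamma\leq\SL_n(K)$. Recall that $K=\Q(e(1/N))$ with $p\nmid N$.

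Choose a prime $\ell_0\neq p$ and an embedding $\iota_0:\bar\Q\to\bar\Q_{\ell_0}$ under which $A,B,C$ are integral. Let $\rho$ be the representation of $\bar\Pi$ given by Theorem \ref{KatzThm}.

\begin{lemma}\label{Extend}
The representation $\rho$ extends to $\rho:\Pi\to\SL_n(\bar\Q_{\ell_0})$.
\end{lemma}

\begin{proof}
By \eqref{Stable}, $\rho(F\gamma_jF^{-1})\sim\rho(\gamma_j)$ for $j=0,1,\infty$. By Theorem \ref{Rigid} there is a matrix $M$ such that $\rho(F\gamma F^{-1})=M\rho(\gamma)M^{-1}$ for all $\gamma\in\bar\Pi$. We scale it so that $\det M=1$.

Let $L$ be a finite extension of $\Q_{\ell_0}$ containing $\iota_0(K)$ and the entries of $M$. As $\rho$ is irreducible, $\rho(\bar\Pi)$ spans an order of $M_n(L)$ over the integers of $L$. The normalizer of this order in $\SL_n(L)$ is compact and contains $M$. Hence $F\mapsto M$ extends continuously to $F^{\hat\Z}$, and this defines $\rho$ on $\Pi$.
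\end{proof}

We apply Theorem \ref{Companions} to $\rho$. Let $E$ be the number field generated over $K$ by the coefficients of the polynomials $P_x$.

\begin{lemma}\label{Degree}
$[E:K]\leq n$.
\end{lemma}

\begin{proof}
Let $\sigma\in{\rm Gal}(\bar\Q/K)$. By Theorem \ref{Companions} ii), $\rho_{\iota_0\sigma}(\gamma_j)\sim\rho(\gamma_j)$ for each $j$. So $\rho_{\iota_0\sigma}$ and $\rho$ are isomorphic on $\bar\Pi$, by Theorem \ref{Rigid}. By Schur's lemma, $\rho_{\iota_0\sigma}\cong\rho\otimes\chi$ for a character $\chi$ of $\Pi/\bar\Pi\cong\hat\Z$. Taking determinants gives $\chi^n=1$, so there are at most $n$ possibilities for $\chi$. The character $\chi$ determines all the polynomials $\sigma(P_x)$, and hence the restriction of $\sigma$ to $E$.
\end{proof}

\begin{proposition}\label{Cover}
For all but finitely many primes $\ell$ such that $E$ embeds in $\Q_\ell$, there is a curve $\cX_\ell$ over $\fq$ with a tamely acting group $G\leq\aut_{\fq}(\cX_\ell)$ such that $G\cong\PSL(n,\ell)$ and $|G|=84(g(\cX_\ell)-1)$.
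\end{proposition}

\begin{proof}
Such a prime splits completely in $K$. By Proposition \ref{Dense}, we may assume that the conclusion of Theorem \ref{Approx} holds for $\ell$, and that $\ell\nmid pN$. Choose $\iota:\bar\Q\to\bar\Q_\ell$ with $\iota(E)\subset\Q_\ell$. By Theorems \ref{Companions} and \ref{Rigid}, after a conjugation $\rho_\iota$ maps $(\gamma_0,\gamma_1,\gamma_\infty)$ to $(\iota A,\iota B,\iota C)$. Thus $\rho_\iota(\bar\Pi)$ lies in $\SL_n(\Z_\ell)$ and maps onto $\SL_n(\F_\ell)$. By Nakayama's lemma it spans $M_n(\Z_\ell)$.

The traces of the Frobenius elements lie in $\Q_\ell$. By the Chebotarev density theorem and compactness, all traces of $\rho_\iota$ lie in $\Z_\ell$. It follows that $\tr(\rho_\iota(\pi)X)\in\Z_\ell$ for all $\pi\in\Pi$ and $X\in M_n(\Z_\ell)$. Taking matrix units for $X$, we obtain $\rho_\iota(\Pi)\leq\SL_n(\Z_\ell)$.

Reduction modulo $\ell$ now gives a homomorphism $\Pi\to G=\PSL(n,\ell)$ which is surjective on $\bar\Pi$. As $\ell\nmid N$, the matrices $A,B,C$ remain non-scalar modulo $\ell$, so their images in $G$ have orders $2,3,7$. Let $\cX_\ell$ be the associated curve over $\fq$. The Riemann--Hurwitz formula gives
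$$
2g(\cX_\ell)-2=|G|\left(1-\tfrac12-\tfrac13-\tfrac17\right)=\frac{|G|}{42},
$$
as required.
\end{proof}

\noindent{\bf Theorem \ref{ThHurwitz}.}
{\it Let $p\notin\{2,3,7\}$ and let $n$ be admissible for $q$. For infinitely many primes $\ell$ there is a curve $\cX_\ell$ over $\fq$ with a tamely acting group $G\leq\aut_{\fq}(\cX_\ell)$ such that $G\cong\PSL(n,\ell)$ and $|G|=84(g(\cX_\ell)-1)$.}

\begin{proof}
Infinitely many primes split completely in $E$, and Proposition \ref{Cover} applies to all but finitely many of them.
\end{proof}

\noindent{\bf Theorem \ref{ThB}.}
{\it Let $p\notin\{2,3,7\}$. If $p>n^2+1$ for some $n$ admissible for $q$, then $B_q=84$. In particular, there is a set of primes of density one such that $B_q=84$ for every power $q$ of every prime in the set.}

\begin{proof}
Let $\zeta=e(1/p)$. Since $p\nmid N$, we have $[K(\zeta):K]=p-1$. By Lemma \ref{Degree}, the cyclic extension $E(\zeta)/E$ has degree $h\geq(p-1)/n>n$.

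By the Chebotarev density theorem, the primes of $E$ whose Frobenius generates ${\rm Gal}(E(\zeta)/E)$ have positive density. Hence infinitely many of them are unramified and of degree one over $\Q$. Let $\ell$ be the rational prime below one of these. Then $E$ embeds in $\Q_\ell$, and the Frobenius maps $\zeta$ to $\zeta^\ell$. So $\ell$ has order $h>n$ modulo $p$, and $p$ does not divide
$$
|\SL_n(\F_\ell)|=\ell^{n(n-1)/2}\prod_{k=2}^n(\ell^k-1).
$$
Proposition \ref{Cover} gives curves of unbounded genus $g$ with groups of order $84(g-1)$ prime to $p$. Therefore $B_q=84$.

For the last claim, fix a finite set $R$ of primes larger than $7$. If $p$ is large and $p\equiv1\pmod r$ for some $r\in R$, then the first claim applies to every power of $p$, with $n=6r$. By Dirichlet's theorem, the other primes have density $\prod_{r\in R}\left(1-\frac1{r-1}\right)$. This product can be made arbitrarily small.
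\end{proof}

\section{The case $p=7$ and the remaining characteristics}\label{Sec:Other}

Here we use the classical rigid triples in $\PGL_2$, which go back to Macbeath \cite{Mac69}; see also \cite{CV}.

\medskip
\noindent{\bf Theorem \ref{ThOther}.}
{\it If $p=7$, then $B_q=48$. For every $p\geq5$ we have $B_q\geq24$, and $B_q\geq 48$ if moreover $q\equiv\pm1\pmod 8$.}

\begin{proof}
Let $(m_1,m_2)=(3,8)$ if $q\equiv\pm1\pmod8$, and $(m_1,m_2)=(4,6)$ otherwise. Let $\ell\equiv2\pmod p$ be a large prime, with $\ell\equiv7\pmod{16}$ in the first case and $\ell\equiv3\pmod8$ in the second. Then $G=\PGL(2,\ell)$ has order prime to $p$. Both $q$ and $\ell$ are congruent to $\pm1$ modulo $m_1$ and modulo $m_2$.

Choose $\xi_k\in\bar\F_\ell$ of order $2m_k$, for $k=1,2$. There is a triple in $\SL_2(\bar\F_\ell)$ with product $1$ and traces $0$, $\xi_1+\xi_1^{-1}$, $\xi_2+\xi_2^{-1}$. For large $\ell$ it is irreducible, and so it is determined up to conjugacy by these traces \cite{Mac69}. Its image $T$ in $\PGL_2(\bar\F_\ell)$ has entries of orders $2,m_1,m_2$. The classes of these entries determine the traces up to sign. The signs can be changed in pairs, and the first trace is $0$. Hence $T$ is, up to conjugacy, the only triple with product $1$ in its three classes.

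These classes are fixed by the Frobenius of $\bar\F_\ell/\F_\ell$. By Lang's theorem we may assume that $T$ lies in $G$. By Dickson's classification, $T$ generates a group containing $\PSL(2,\ell)$. This group is $G$, because $\PSL(2,\ell)$ has no element of order $8$ in the first case and none of order $4$ in the second.

Since $p\nmid|G|$, the triple $T$ defines a surjection $\varphi:\bar\Pi\to G$. The three classes are stable under taking $q$-th powers. So there is $M\in\PGL_2(\bar\F_\ell)$ with $\varphi(F\gamma F^{-1})=M\varphi(\gamma)M^{-1}$ for all $\gamma\in\bar\Pi$. As $G$ is its own normalizer, $M\in G$, and $\varphi$ extends to $\Pi\to G$ by $F\mapsto M$. The resulting curve satisfies $|G|=48(g-1)$ in the first case and $|G|=24(g-1)$ in the second. This proves the lower bounds.

If $p=7$, then $q\equiv\pm1\pmod8$. Moreover, a group of order prime to $7$ cannot have ramification indices $2,3,7$. For any other tame action with $g\geq2$, the Riemann--Hurwitz formula gives $(2g-2)/|G|\geq1/24$. Hence $B_q=48$.
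\end{proof}

Table \ref{Examples} lists the smallest admissible $n$ for the first prime fields. For instance, infinitely many groups $\PSL(20,\ell)$ attain the Hurwitz bound over $\F_5$. Among the primes below $100$, Theorem \ref{ThB} gives $B_q=84$ for all powers of $13$, $29$, $41$, $43$, $71$, $73$, $83$ and $97$.

\begin{table}[htbp]
\caption{Hurwitz groups $\PSL(n,\ell)$ over small prime fields}\label{Examples}
\begin{center}
\begin{tabular}{c|cccccccccccc}
$q$ & 5 & 11 & 13 & 17 & 19 & 23 & 29 & 31 & 37 & 41 & 43 & 47\\
\hline
$n$ & 20 & 30 & 2 & 20 & 6 & 66 & 2 & 30 & 6 & 2 & 2 & 138
\end{tabular}
\end{center}
\end{table}

\begin{remark}\label{Open}
Theorem {\rm\ref{ThB}} also gives $B_q=84$ for every cube $q$ with $p\geq11$, and for every square $q$ with $p>401$. If $p>401$ and the theorem does not apply to $q$, then $q\not\equiv\pm1\pmod7$ and $q-1\in\{2m,6m\}$, where every prime factor of $m$ is at least $\sqrt{p-1}/6$. We leave the exact value of $B_q$ open for these $q$, and for the fields with $p\leq401$ not covered by Theorems {\rm\ref{ThB}} and {\rm\ref{ThOther}}. The latter include all fields of characteristic $2$, $3$ and $5$.
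\end{remark}

\end{document}
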